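\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Irred}{\mathrm{Irred}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\spi}{s\pi}
\newcommand{\EXP}{\textup{\textsf{EXPTIME}}}

\title{The values and the complexity of curvature invariants of 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
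Wilton proved that the maximal irreducible curvature $\rho_+(X)$ of a finite 2-complex is rational, computable and realised. We sharpen all three statements. We find the exact set of values of $\rho_+$ and of the maximal surface curvature $\sigma_+$, and all pairs formed by the primitivity rank and the stable primitivity rank of a word. We prove that recognising non-positive or negative irreducible curvature is \EXP-complete, and that the smallest complex realising $\rho_+(X)$ can be doubly exponentially large.
\end{abstract}

Let $X$ be a finite 2-complex, and let $\Irred(X)$ be the set of finite, visibly irreducible, branched 2-complexes $Y$ with an essential map to $X$.\footnote{The definitions are recalled in \S\ref{sec: Complexes}.} Each such $Y$ has an \emph{average curvature}
\[
\kappa(Y)=1+\frac{\chi(\Gamma_Y)}{\Area(Y)}\,,
\]
where $\Gamma_Y$ is the 1-skeleton. The supremum and infimum of $\kappa$ over $\Irred(X)$ are Wilton's invariants $\rho_+(X)$ and $\rho_-(X)$ \cite{W1}. Allowing only surfaces $Y$ gives $\sigma_+(X)$ and $\sigma_-(X)$. His \emph{rationality theorem} \cite[Theorems A and C]{W2} says that, when $\Irred(X)$ is non-empty, all four are extrema of explicit rational linear programmes, and are attained.

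Three questions remain. Which rational numbers occur? How hard are they to compute? How large must an extremal $Y$ be? We answer all three for $\rho_+$, and the first for $\sigma_+$ as well. By a \emph{one-relator complex} we mean a connected 2-complex with one face.

\begin{letterthm}[Values]\label{thm: Values}
As $X$ ranges over the finite 2-complexes with $\Irred(X)$ non-empty, each of $\rho_+(X)$ and $\sigma_+(X)$ takes exactly the values
\[
\Q\cap(-\infty,1]\,.
\]
On the one-relator complexes among them, each takes exactly the values
\[
\big(\Q\cap(-\infty,0]\big)\cup\{1\}\,.
\]
\end{letterthm}

More can be said in the one-relator case. Let $w$ be a non-trivial, imprimitive element of a free group, with presentation complex $X_w$. Puder's \emph{primitivity rank} $\pi(w)$ is the least rank of a subgroup that contains $w$ as an imprimitive element \cite{Puder}. The \emph{stable primitivity rank} is $\spi(w)=1-\rho_+(X_w)$ \cite[Definition 10.6]{W1}. The following constraints are known:
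\begin{equation}\label{eq: Known}
\begin{gathered}
0\leq\spi(w)\leq\pi(w)-1\,,\\
\pi(w)\geq 2\Rightarrow\spi(w)\geq 1\,,\qquad \pi(w)\geq 3\Rightarrow\spi(w)>1\,.
\end{gathered}
\end{equation}
The first implication is the $w$-cycles theorem of Helfer--Wise \cite{HW} and Louder--Wilton \cite{LW17}. The second combines \cite[Theorem 1.16]{LW22} with the rationality theorem; see \cite[\S1.3]{TS}.

Wilton conjectured that $\spi(w)=\pi(w)-1$ \cite[Conjecture 4.7]{PS}. Ta Shma recently proved this for generic words and refuted it in general, with the counterexample $(abab^{-1})^2cac^{-1}$ \cite{TS}. That is the closest earlier work, and our examples have the same shape $u^2tct^{-1}$ as his. We show that no weakening of the conjecture survives beyond \eqref{eq: Known}.

\begin{letterthm}[Primitivity ranks]\label{thm: Pairs}
The pairs $(\pi(w),\spi(w))$, for non-trivial imprimitive words $w$, are exactly $(1,0)$, $(2,1)$, and the pairs $(n,q)$ with $n\geq 3$ an integer and $q\in\Q\cap(1,n-1]$.

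Explicitly, let $r,p,m$ be positive integers with $r\leq p\leq rm$, and put
\[
c=b_0^2b_1^2\cdots b_r^2\,,\qquad w=(c^mh_1^2\cdots h_p^2)^2\,tct^{-1}\,.
\]
Then $\pi(w)=r+2$ and $\rho_+(X_w)=\sigma_+(X_w)=-p/m$.
\end{letterthm}

In particular, words of any given primitivity rank $n\geq3$ can have stable primitivity rank arbitrarily close to $1$.

We turn to computation. The conditions $\rho_+(X)\leq 0$ and $\rho_+(X)<0$ are called \emph{non-positive} and \emph{negative irreducible curvature}. The first implies asphericity and the second coherence \cite[Theorem E]{W1}, and their decidability is the answer given in \cite{W2} to a variant of a question of Wise \cite[Problem 1.8]{Wise22}. Efficiently computable sufficient conditions are given in \cite{TS}. Since Calegari's linear programme computes stable commutator length in free groups in polynomial time \cite{Cal}, one might hope for an efficient algorithm here too. There is none. Let $|X|$ be the number of cells of $X$ plus the total length of its attaching maps.

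\begin{letterthm}[Complexity]\label{thm: Complexity}
The invariants $\rho_\pm(X)$ and $\sigma_\pm(X)$ can be computed in time $2^{O(|X|\log|X|)}$. For every fixed rational number $\theta<1$:
\begin{enumerate}[(i)]
\item deciding whether $\rho_+(X)<\theta$ is \EXP-complete;
\item deciding whether $\rho_+(X)\leq\theta$ is \EXP-complete, even for two-relator presentation complexes;
\item if $\theta<0$, deciding whether $\rho_+(X)\leq\theta$ is \EXP-complete even for one-relator presentation complexes.
\end{enumerate}
\end{letterthm}

By the time hierarchy theorem, it follows unconditionally that neither $\rho_+$ nor $\spi$ can be computed in polynomial time. The ranges of $\theta$ cannot be enlarged. Indeed $\rho_+\leq 1$ always holds, and for $0\leq\theta<1$ the inequality $\rho_+(X_w)\leq\theta$ just says that $w$ is not a proper power. In (i), the case $\theta=1$ amounts to testing the attaching words for proper powers and repetitions \cite[Proposition C]{W1}.

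\begin{letterthm}[Extremal complexes]\label{thm: Size}
If $\Irred(X)$ is non-empty then $\rho_+(X)$ is attained by a complex of area at most $2^{2^{O(|X|\log|X|)}}$. On the other hand, there are $\eta>0$ and arbitrarily large complexes $X$ with $\rho_+(X)=0$ such that every $Y$ attaining $\rho_+(X)$ has area at least $2^{2^{|X|^\eta}}$.
\end{letterthm}

The upper bounds in Theorems \ref{thm: Complexity} and \ref{thm: Size} come from counting the variables in Wilton's linear programme; the new content lies in the lower bounds. We do not determine the set of values of $\rho_-=\sigma_-$, and we prove no lower bound on the complexity of $\rho_-$ or $\sigma_+$. The rank of the ambient free group in Theorem \ref{thm: Pairs} grows with $p$.

The idea behind the lower bounds is that the set of faces running along an edge of $Y$ can record a state of each of many automata. We put weights on the corners of a complex so that the cheapest links are those in which all the automata make a transition together. This use of weights is a form of the combinatorial Gauss--Bonnet argument, as in Wise's sectional curvature \cite{Wise04}.

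Background is collected in \S\ref{sec: Complexes}. In \S\ref{sec: Operations} we give two constructions that convert weights on faces into curvature. Theorems \ref{thm: Values} and \ref{thm: Pairs} are deduced in \S\ref{sec: Values}. Automata are encoded in \S\ref{sec: Automata}, and Theorems \ref{thm: Complexity} and \ref{thm: Size} are proved in \S\ref{sec: Complexity}.

\section{Branched 2-complexes and group pairs}\label{sec: Complexes}

We follow \cite[\S3]{W2}. A 2-complex $X$ is given by an immersion of finite graphs $S_X\to\Gamma_X$, where $S_X$ is a disjoint union of circles, the \emph{faces}. The vertices of $S_X$ are called \emph{corners}, and its edges \emph{sides}. The link of a vertex $v$ has a vertex for each end of an edge at $v$, and an edge for each corner at $v$. Links have no loops. A \emph{branched morphism} $Y\to X$ consists of a graph morphism $\Gamma_Y\to\Gamma_X$ and a compatible covering map from $S_Y$ to a union of faces of $X$. The faces of the target always have area one.

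\begin{definition}[Degree and cost]
For a face $f$ of $X$, let $\deg_f(Y)$ be the degree of $S_Y\to S_X$ over $f$. Then $\Area(Y)=\sum_f\deg_f(Y)$. The \emph{cost} of $Y$ is
\[
\cost(Y):=-\chi(\Gamma_Y)=\sum_{y\in V(Y)}\Big(\tfrac12\#V(\Lk(y))-1\Big)\,,
\]
so that $\kappa(Y)=1-\cost(Y)/\Area(Y)$.
\end{definition}

\begin{definition}[Essential and irreducible]
Fold $\Gamma_Y$ until its map to $\Gamma_X$ is an immersion. The morphism $Y\to X$ is \emph{essential} if the folding is a homotopy equivalence and no two corners with the same image in $X$ end up at the same vertex. The complex $Y$ is \emph{visibly irreducible} if each link is connected, has at least two vertices, has minimal valence at least two, and has no cut vertex. It is a \emph{surface} if each link is a circle. Elements of $\Irred(X)$ are non-empty, but may be disconnected.
\end{definition}

An essential map is injective on the edges of each link. Conversely, a \emph{branched immersion}, meaning a morphism that embeds every link, is essential. The sum defining the cost of an element of $\Irred(X)$ has non-negative terms.

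Suppose that $X$ is connected, with attaching words $c_f\in F=\pi_1\Gamma_X$, and let $\mathcal A$ be the $F$-set $\coprod_f F/\langle c_f\rangle$. A \emph{subpair} $(H,\mathcal B)$ consists of a finitely generated subgroup $H\leq F$ and a non-empty union $\mathcal B\subseteq\mathcal A$ of finitely many $H$-orbits, all with non-trivial stabilisers $H_b$. It is \emph{irreducible} if $\#\mathcal B\geq2$ and there is no non-trivial splitting $H=H_1*H_2$ in which each $H_b$ is conjugate into a factor. We use the following dictionary, which rests on Whitehead's lemma.

\begin{lemma}[{\cite[Lemmas 3.4 and 4.4]{W1}}]\label{lem: Dictionary}
Each connected $Y\in\Irred(X)$ determines an irreducible subpair $(H,\mathcal B)$, and every irreducible subpair arises in this way. Here $\cost(Y)=\mathrm{rk}\,H-1$, and $\deg_f(Y)$ is the sum of the indices $[F_b:H_b]$ over representatives $b$ of the $H$-orbits in $\mathcal B\cap F/\langle c_f\rangle$.
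\end{lemma}

The curvature invariants depend only on $(F,\mathcal A)$ \cite[\S8]{W1}, so we may collapse a tree in $\Gamma_X$ whenever convenient. For a one-relator complex $X$ we write $\spi(X)=1-\rho_+(X)$. If finite, this is the minimum of $\cost(Y)/\Area(Y)$ over $\Irred(X)$.

\begin{lemma}\label{lem: Area one}
If $w$ is non-trivial and imprimitive, then some $Y\in\Irred(X_w)$ has area $1$ and cost $\pi(w)-1$.
\end{lemma}
\begin{proof}
Let $H$ be a subgroup of least rank in which $w$ is imprimitive. Then $H\neq\langle w\rangle$. Also $w$ lies in no proper free factor of $H$, since it would be imprimitive there. Apply Lemma \ref{lem: Dictionary} to the $H$-orbit of the coset $\langle w\rangle$.
\end{proof}

\begin{example}[Products of squares]\label{eg: Squares}
The presentation complex $N_p$ of $h_1^2\cdots h_p^2$ has one vertex, whose link is a circle. A connected graph of minimal valence at least two that maps to a circle injectively on edges maps isomorphically. So for every $Y\in\Irred(N_p)$ the 1-skeleton is a covering space of degree $\Area(Y)$, and $\cost(Y)=(p-1)\Area(Y)$. In particular, $\spi(N_p)=p-1$.
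\end{example}

\section{Operations on faces}\label{sec: Operations}

\subsection{Joins}

Let $f_1,f_2$ be distinct faces of a possibly disconnected complex $X$, and choose a corner of each. To \emph{join} them, add an edge $t$ between the vertices at these corners, and replace the two faces by one face $f=f_1tf_2t^{-1}$. Call the result $X^*$. The next lemma is the analogue of a familiar formula for the stable commutator length of a chain \cite[\S2.6]{scl}.

\begin{lemma}[Joining faces]\label{lem: Join}
Every $Y^*\in\Irred(X^*)$, with $\deg_f(Y^*)=d$, gives a complex $Y\in\Irred(X)$ with
\[
\deg_{f_1}(Y)=\deg_{f_2}(Y)=d\,,\qquad\cost(Y)=\cost(Y^*)-d\,,
\]
and with the other degrees unchanged. Every $Y\in\Irred(X)$ with $\deg_{f_1}(Y)=\deg_{f_2}(Y)$ arises in this way, and $Y$ is a surface if and only if $Y^*$ is.
\end{lemma}
\begin{proof}
The links of $X^*$ are those of $X$ with the two chosen corners subdivided by the ends of $t$. An edge of $Y^*$ over $t$ has at least two sides, and they have distinct images. As $t$ has just two sides, each such edge has exactly two, and there are $d$ such edges. Delete them, and merge the two corners at each of their ends. This defines $Y\to X$. In the other direction, choose a bijection between the lifts to $Y$ of the two chosen corners, and join each matched pair by an edge.

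In either direction the links change only by subdividing edges, or by undoing a subdivision without creating a loop. This preserves visible irreducibility and the property of being a circle.

To compare essentiality, first perform all the folds that do not involve edges over $t$. This is the same process for $Y$ and $Y^*$. If it brings two lifts of a chosen corner to the same vertex, then neither map is essential. Otherwise no two edges over $t$ can be folded, so $Y^*$ is already completely folded, and the conditions for the two maps to be essential coincide.
\end{proof}

In particular, if $V*W$ denotes the result of joining the faces of disjoint one-relator complexes $V$ and $W$, then
\begin{equation}\label{eq: Additive}
\spi(V*W)=1+\spi(V)+\spi(W)\,.
\end{equation}
For the upper bound, join suitable numbers of copies of extremal complexes. This additivity is already known; cf.\ \cite[\S1.3]{TS}.

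\subsection{Powers}

Let $\widehat X$ be connected, with faces $c_1,\ldots,c_K$. Let $X$ have the same 1-skeleton, and suppose that each face $\phi$ of $X$ is attached along a positive power $c_{i(\phi)}^{m_\phi}$.

\begin{lemma}[Extracting roots]\label{lem: Roots}
For every connected $Y\in\Irred(X)$, one of the following holds.
\begin{enumerate}[(a)]
\item We have $\cost(Y)=0$, the index $i(\phi)$ is the same for all $\phi$ with $\deg_\phi(Y)>0$, and whenever $m_\phi=1$,
\[
\deg_\phi(Y)\leq\sum_{\psi\neq\phi}m_\psi\deg_\psi(Y)\,.
\]
\item Some $\widehat Y\in\Irred(\widehat X)$ has the same cost as $Y$ and satisfies $\deg_{c_{i(\phi)}}(\widehat Y)\geq\deg_\phi(Y)$ for all $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(H,\mathcal B)$ be the subpair of $Y$, and let $\widehat{\mathcal B}$ be the image of $\mathcal B$ under the projection
\[
\coprod_\phi F/\langle c_{i(\phi)}^{m_\phi}\rangle\to\coprod_iF/\langle c_i\rangle\,.
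\]
Fix $\hat b\in\widehat{\mathcal B}$ and let $k=[F_{\hat b}:H_{\hat b}]$, which is finite. Let $n_\phi\leq m_\phi$ be the number of preimages of $\hat b$ in $\mathcal B$ that belong to $\phi$. If $b$ is one of them, with $H_{\hat b}$-orbit $O$, then
\[
k\cdot\#O=[F_{\hat b}:H_b]=m_\phi[F_b:H_b]\,.
\]
So the orbits above that of $\hat b$ contribute $kn_\phi/m_\phi\leq k$ to $\deg_\phi(Y)$.

The stabilisers of $\widehat{\mathcal B}$ contain those of $\mathcal B$, so $H$ does not split freely relative to them. If $\#\widehat{\mathcal B}\geq2$, then Lemma \ref{lem: Dictionary} gives (b). Otherwise $H$ fixes $\hat b$ and is therefore cyclic, and $\sum_\psi n_\psi=\#\mathcal B\geq2$. If $m_\phi=1$ then $n_\phi\leq 1\leq\sum_{\psi\neq\phi}n_\psi$, and multiplying by $k$ gives (a).
\end{proof}

Three simple constructions go in the opposite direction.

\begin{example}\label{eg: Cyclic}
\begin{enumerate}[(i)]
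\item Suppose that $X$ has faces $c$ and $c^m$. Let $C(c,m)$ be a cycle spelling $c^m$, with a face of degree $m$ over $c$ and a face of degree $1$ over $c^m$.
\item Suppose that $X$ has a face $u^2$. Let $M(u)$ be a cycle spelling $u$, with a face of degree $1$ over $u^2$. Both $C(c,m)$ and $M(u)$ are surfaces of cost zero, and both map to $X$ by branched immersions.
\item Suppose that $X$ is obtained from $\widehat X$ by replacing a face $u$ by $u^2$. Given $Y\in\Irred(\widehat X)$, pull $S_Y$ back along the double cover $u^2\to u$. Each corner over $u$ is replaced by two parallel corners with distinct images. The result lies in $\Irred(X)$, and has the same cost and degrees as $Y$. We call this \emph{doubling}.
\end{enumerate}
\end{example}

\subsection{From weights to curvature}

In this subsection, $X_0$ is a connected complex with faces $c_1,\ldots,c_K$, where $K\geq1$. For a vector of weights $R=(R_i)$ and $Y_0\in\Irred(X_0)$, put
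\[
\Delta_R(Y_0):=\cost(Y_0)-\sum_iR_i\deg_{c_i}(Y_0)\,.
\]
Fix also positive integers $m_i$ and one-relator complexes $V_i$ with $\spi(V_i)<\infty$. Our first construction has four steps.
\begin{enumerate}[(1)]
\item Let $X_1$ be $X_0\sqcup\coprod_iV_i$ with a new face $c_i^{m_i}$ for each $i$.
\item Let $X_2$ be obtained by joining each $c_i^{m_i}$ to the face of $V_i$, to form a face $u_i$.
\item Let $X_3$ be obtained by replacing each $u_i$ by $u_i^2$.
\item Let $X$ be obtained by joining the $2K$ faces $c_i,u_i^2$ into one.
\end{enumerate}

\begin{proposition}[One relator]\label{prop: One relator}
Let $R_i=(1+\spi(V_i))/m_i$ and $q=2K-1+\sum_iR_i$.
\begin{enumerate}[(i)]
\item For each $Y\in\Irred(X)$ of area $d$, there are $Y_0\in\Irred(X_0)\cup\{\varnothing\}$ and integers $x_i\geq0$ such that $d\leq\deg_{c_i}(Y_0)+m_ix_i$ for all $i$, and
\[
\cost(Y)\geq(2K-1)d+\cost(Y_0)+\sum_im_iR_ix_i\,.
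\]
\item We have $\spi(X)\leq q$. The inequality is strict if and only if $\Delta_R(Y_0)<0$ for some $Y_0\in\Irred(X_0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Undoing the $2K-1$ joins of step (4) lowers the cost of $Y$ by $(2K-1)d$, and gives an element of $\Irred(X_3)$ with all degrees equal to $d$. Apply Lemma \ref{lem: Roots} to its components, with $\widehat X=X_2$. The face $c_i$ is the only face of $X_3$ with its index, so a component of type (a) has degree zero over it. Discard these components, and replace the others as in (b). We obtain $Y_2\in\Irred(X_2)$ of the same cost, with $\deg_{c_i}(Y_2)\geq d$. Let $x_i=\deg_{u_i}(Y_2)$.

Undoing the joins of step (2) lowers the cost by $\sum_ix_i$. The components over $V_i$ now have total area $x_i$, and so cost at least $x_i\spi(V_i)$. To the remaining components apply Lemma \ref{lem: Roots} with $\widehat X=X_0$. Those of type (a) have total degree at most $m_ix_i$ over $c_i$, and those of type (b) provide $Y_0$. This proves (i). It follows that
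\[
\cost(Y)\geq qd+\Delta_R(Y_0)\,.
\]

To prove (ii), it now suffices to construct, for each $Y_0\in\Irred(X_0)\cup\{\varnothing\}$, a complex $Y$ for which this is an equality, after replacing $Y_0$ by a number of copies of itself. Let $Z_i\in\Irred(V_i)$ attain $\spi(V_i)$. Taking copies of $Y_0$, we may choose $d$ such that each
\[
x_i:=(d-\deg_{c_i}(Y_0))/m_i
\]
is a positive multiple of $\Area(Z_i)$. Take the disjoint union of $Y_0$ with $x_i$ copies of $C(c_i,m_i)$ and $x_i/\Area(Z_i)$ copies of $Z_i$, for each $i$. Perform the joins of step (2), and double. The degree over $c_i$ is now $d$, and the degree over $u_i^2$ is $x_i\leq d$. Add $d-x_i$ copies of $M(u_i)$ and perform the joins of step (4). The result has area $d$ and cost
\[
(2K-1)d+\cost(Y_0)+\sum_ix_i(1+\spi(V_i))=qd+\Delta_R(Y_0)\,.\qedhere
\]
\end{proof}

The second construction uses extra faces to add area. For each $i$, take a circle $a_i$ carrying two faces $a_i$ and $a_i^{m_i}$. In the disjoint union of $X_0$, the $V_i$ and these circles, join $c_i$, the face of $V_i$ and $a_i^{m_i}$ into one face, for each $i$. Call the result $X'$. It is connected and has $2K$ faces.

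\begin{proposition}[Adding area]\label{prop: Area}
For each $Y\in\Irred(X')$ there is $Y_0\in\Irred(X_0)$, with degrees $d_i=\deg_{c_i}(Y_0)$, such that $\Area(Y_0)\leq\Area(Y)$ and
\begin{equation}\label{eq: Area}
\Area(Y)\leq\sum_i(m_i+1)d_i\,,\qquad\cost(Y)\geq\cost(Y_0)+\sum_i(2+\spi(V_i))d_i\,.
\end{equation}
Conversely, for each $Y_0$, some union of copies of $Y_0$ arises from a $Y$ for which both inequalities in \eqref{eq: Area} are equalities.

Consequently, if $\theta<1$ and $R_i=(1-\theta)(m_i+1)-2-\spi(V_i)$, then $\rho_+(X')\geq\theta$ if and only if some $Y_0$ has $\Delta_R(Y_0)\leq0$. The same holds with both inequalities strict.
\end{proposition}
\begin{proof}
Let $d_i$ be the degree of $Y$ over the $i$th joined face. Undoing the joins lowers the cost by $2\sum_id_i$. Let $Y_0$ be the part over $X_0$. The part over $V_i$ costs at least $d_i\spi(V_i)$. A circle carrying only the face $a_i$ admits no essential map from a visibly irreducible complex. So by Lemma \ref{lem: Roots}, the part over the $i$th circle has cost zero, and has degree at most $m_id_i$ over the face $a_i$. This gives \eqref{eq: Area}, and shows that $Y_0$ is non-empty. For the converse, join copies of $Y_0$, of extremal complexes for the $V_i$, and of the $C(a_i,m_i)$.

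Finally, \eqref{eq: Area} gives
\begin{equation}\label{eq: Threshold}
(\theta-\kappa(Y))\Area(Y)=\cost(Y)-(1-\theta)\Area(Y)\geq\Delta_R(Y_0)\,,
\end{equation}
with equality for the complexes just constructed. The last assertions follow because $\rho_+(X')$ is attained whenever $\Irred(X')$ is non-empty.
\end{proof}

\section{The values of the invariants}\label{sec: Values}

\begin{proof}[Proof of Theorem \ref{thm: Pairs}]
Apply the first construction with $K=1$, $X_0=N_{r+1}$, $V_1=N_p$ and $m_1=m$. After collapsing the edge added in step (2), the result is $X_w$, where $w=u^2tct^{-1}$ and $u=c^mh_1^2\cdots h_p^2$. We have $R_1=p/m\leq r$. By Example \ref{eg: Squares}, every $Y_0\in\Irred(X_0)$ satisfies
\[
\Delta_R(Y_0)=(r-p/m)\Area(Y_0)\geq0\,.
\]
So Proposition \ref{prop: One relator}(ii) gives $\spi(w)=1+p/m$, that is, $\rho_+(X_w)=-p/m$.

The word $w$ is the product of the squares of the $r+2$ elements $u$ and $tb_jt^{-1}$. It is therefore imprimitive in the subgroup that they generate, so $\pi(w)\leq r+2$. If $Y$ has area $1$, then Proposition \ref{prop: One relator}(i) gives
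\[
\cost(Y)\geq1+r\,\Area(Y_0)+px_1\,,\qquad\Area(Y_0)+mx_1\geq1\,.
\]
Since $p\geq r$, the cost is at least $1+r$. Hence $\pi(w)=r+2$ by Lemma \ref{lem: Area one}.

Next we construct an extremal surface. Take a cycle spelling $c^{2m}$, with a face of degree $2m$ over $c$ and a face of degree $2$ over $c^m$. Join the latter to two copies of $N_p$. This gives a branched immersion of a surface of cost $2p$, with a single face of degree $2$ over $u$. Regard that face as having degree $1$ over $u^2$; the map is still a branched immersion. Add $2m-1$ copies of $M(u)$, and perform the join of step (4). We obtain an essential surface of area $2m$ and cost $2m+2p$. So $\sigma_+(X_w)\geq-p/m=\rho_+(X_w)\geq\sigma_+(X_w)$.

Given $n\geq3$ and a rational $q\in(1,n-1]$, take $r=n-2$ and write $q-1=p/m$ with $p\geq r$. This realises $(n,q)$. The words $h_1^2$ and $h_1^2h_2^2$ realise $(1,0)$ and $(2,1)$. All other pairs are excluded by \eqref{eq: Known} and the rationality theorem.
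\end{proof}

\begin{remark}\label{rem: Short words}
Taking $r=p$, every rational $1+p/m>1$ is the stable primitivity rank of an explicit word of length $O(mp)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm: Values}]
Both invariants are rational by the rationality theorem, and $\sigma_+\leq\rho_+\leq1$ because costs are non-negative. Apply the second construction with $K=1$, $X_0=N_1$, $V_1=N_p$ and $m_1=m$. By Proposition \ref{prop: Area},
\[
\rho_+(X')=1-\frac{p+1}{m+1}\,.
\]
This is attained by joining $N_1$, $N_p$ and $C(a_1,m)$, which gives a surface, so $\sigma_+(X')$ has the same value. Every rational number less than $1$ has this form, and $N_1$ gives the value $1$.

Now consider one-relator complexes. If $w=u^k$ with $k\geq2$, take a cycle spelling $w$ and attach two faces, offset from each other by $u$. This is an essential surface of cost zero, so $\sigma_+(X_w)=\rho_+(X_w)=1$. Otherwise $\sigma_+(X_w)\leq\rho_+(X_w)\leq0$ by \eqref{eq: Known}. The complex $N_2$ gives the value $0$, and Theorem \ref{thm: Pairs} gives every negative rational.
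\end{proof}

\section{Tree automata}\label{sec: Automata}

Fix a finite alphabet in which each symbol has an arity. A \emph{tree} is a finite rooted ordered tree labelled by symbols, in which the number of children of each node is the arity of its label. A \emph{tree automaton} has finitely many states, some of them \emph{final}, and a set of \emph{transitions} $f(q_1,\ldots,q_a)\to q$, where $f$ has arity $a$. It \emph{accepts} a tree if the nodes can be assigned states so that each node and its children form a transition, and the top node has a final state. A \emph{common tree} for a list of automata is a tree accepted by all of them.

Deciding whether a given list of tree automata has a common tree is \EXP-complete \cite{FSVY,Seidl}; a full proof is in \cite{Veanes}.

Let the automata be $A_1,\ldots,A_n$, with disjoint state sets $Q_1,\ldots,Q_n$. Let $\ell\geq1$ be a bound for the arities. We may assume that $\ell$ is at most the size of the input.

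\begin{lemma}[Adding a clock]\label{lem: Clock}
The problem remains \EXP-hard under the following assumptions.
\begin{enumerate}[(i)]
\item We have $n>(\ell+1)(\ell+2)$.
\item There is an integer-valued \emph{clock} function on $Q_1\times\cdots\times Q_n$ with the following property. Whenever all the automata make transitions for the same symbol, the clock of each tuple of arguments is one more than the clock of the tuple of results.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=\sum_i\#Q_i+(\ell+2)^2$. Replace each symbol $f$ of positive arity by symbols $f_1,\ldots,f_N$, which the old automata treat as $f$. Add automata $B_1,\ldots,B_N$, each with states $0,1$ and final state $0$. In $B_i$, a symbol of arity zero may have either state, and the transitions for $f_j$ are $f_j(s',\ldots,s')\to s$, where
\[
(s,s')=(1,0)\text{ if }i<j\,,\qquad(s,s')=(0,1)\text{ if }i=j\,,\qquad s=s'\text{ if }i>j\,.
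\]
The states of the $B_i$ are the binary digits of a clock. The new list has a common tree exactly when the old list has one of depth less than $2^N$. But a smallest common tree for the old list repeats no tuple of states along a branch, and so has depth less than $\prod_i\#Q_i\leq 2^N$.
\end{proof}

We make these assumptions for the rest of the section, and put $k=\ell+3$.

\subsection{A weighted graph}

A \emph{type} is either a pair $(f,j)$, with $f$ a symbol and $1\leq j\leq\ell$, or the special type \emph{root}. The pair $(f,j)$ describes a node labelled $f$ that is the $j$th child of its parent. We build a graph $\Lambda$ from vertices called hubs, slots and centres.

The \emph{hubs} are of three kinds.
\begin{enumerate}[(a)]
\item There are \emph{ports} $D_j$ and $U_j$, for $1\leq j\leq\ell$. Each has a \emph{slot} for every state in $Q=\coprod_iQ_i$.
\item There is one \emph{control hub}, with slots $1,\ldots,n$.
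\item Each type has some \emph{private hubs} of its own, each with slots $1,\ldots,n$.
\end{enumerate}
Each type \emph{uses} exactly $k$ hubs. If $f$ has arity $a$, then $(f,j)$ uses $U_j,D_1,\ldots,D_a$, the control hub and $k-2-a\geq1$ private hubs. The root type uses $D_1$, the control hub and $k-2$ private hubs. So a type is determined by the set of hubs that it uses.

Each \emph{centre} belongs to a type and to an automaton, and selects one slot at each hub used by its type.
\begin{enumerate}[(a)]
\item The type $(f,j)$ has a centre for each transition $f(q_1,\ldots,q_a)\to q$ of each $A_i$. It selects the slot $q$ at $U_j$, the slot $q_s$ at $D_s$, and the slot $i$ at its other hubs.
\item The root type has a centre for each final state $q$ of each $A_i$. It selects the slot $q$ at $D_1$ and the slot $i$ at its other hubs.
\end{enumerate}
Let $C$ be the number of centres, and put
\[
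M=C+2\,,\qquad\alpha=\frac{n+k-2}{2nk}\,,\qquad\delta=\frac1{2nk}\,.
\]
Join each slot to its hub by an edge, called a \emph{stem}, of weight $M+\frac12+\alpha$. Join each centre to each of its $k$ slots by a path of $4M+2$ edges, called a \emph{leg}, and give each edge of a leg the weight $\frac14$. This completes the weighted graph $\Lambda$.

\begin{definition}[Pieces and tiles]
A \emph{piece} is a non-empty connected finite graph $P$ of minimal valence at least two, with a morphism to $\Lambda$ that is injective on edges. Its \emph{excess} is
\[
\Phi(P):=\tfrac12\#V(P)-1-(\text{total weight of the edges of }P)\,.
\]
A \emph{tile} is a subgraph of $\Lambda$ obtained by choosing a type and, for each automaton, one centre of that type, and then taking the union of their legs and the stems at the ends of those legs.
\end{definition}

Centres of different automata select different slots, so a tile is a subdivision of the complete bipartite graph $K_{k,n}$. In particular, it has no cut vertex.

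\begin{lemma}[Tiles are cheapest]\label{lem: Tiles}
Every tile has excess $0$. Every piece that does not map isomorphically onto a tile has excess at least $\delta$.
\end{lemma}
\begin{proof}
We name the vertices of a piece $P$ after their images, remembering that the map need not be injective on vertices. If $P$ contains an edge of a leg, then it contains the whole leg, as a path. The edges and interior vertices of a leg contribute
\[
\tfrac12(4M+1)-\tfrac14(4M+2)=M
\]
to $\Phi(P)$.

Call a slot of $P$ \emph{normal} if it meets a stem and exactly one leg. Together with these, it contributes $\frac12+M-(M+\frac12+\alpha)=-\alpha$. Any other slot meets $j\geq2$ legs. Together with these and its stem, if it has one, it contributes at least $(j-1)M-\alpha\geq M-j\alpha$. Suppose that $P$ has $h$ hubs and $s$ abnormal slots. Since each leg has one end at a centre,
\begin{equation}\label{eq: Excess}
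\Phi(P)\geq\frac h2-1+\sum_{\text{centres }y}\Big(\frac12-\alpha\,\mathrm{val}(y)\Big)+Ms\,,
\end{equation}
with equality if $s=0$.

A centre of $P$ has valence at most $k$; call it \emph{full} if it has valence $k$. A full centre contributes
\[
\frac12-k\alpha=-\frac{k-2}{2n}\geq-1
\]
to the sum. By Lemma \ref{lem: Clock}(i), any other centre contributes at least
\[
\frac12-(k-1)\alpha=\frac{n-(k-1)(k-2)}{2nk}\geq\delta\,.
\]
Distinct full centres have distinct images, so there are at most $C$ of them. Hence if $s\geq1$ then $\Phi(P)\geq-1-C+M=1$.

Now suppose that $s=0$. Then every leg continues along its own stem to a hub, and the legs at any one centre reach distinct hubs. As $P$ contains a centre, $h\geq2$. So if no centre is full then $\Phi(P)\geq\delta$. Otherwise $h\geq k$. Each full centre accounts for one of the $n$ stems at the control hub, so the number $\nu$ of full centres is at most $n$. If $\nu'$ centres are not full, then \eqref{eq: Excess} gives
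\[
\Phi(P)\geq\frac{h-k}2+\frac{(k-2)(n-\nu)}{2n}+\nu'\delta\,.
\]
Thus $\Phi(P)\geq\delta$ unless $h=k$, $\nu=n$ and $\nu'=0$, in which case $\Phi(P)=0$. In that case all the centres reach the same $k$ hubs, so they have the same type. They use distinct stems at the control hub, so there is one for each automaton. Therefore $P$ maps isomorphically onto a tile. Conversely, every tile falls under this case.
\end{proof}

\subsection{A complex of computations}

We now build a complex $X_0$ with two vertices $v$ and $v'$, both with link $\Lambda$. For each vertex $\xi$ of $\Lambda$ other than a port, there is an edge $e_\xi$ from $v$ to $v'$. For $1\leq j\leq\ell$ there are loops $g_j$ at $v$ and $g_j'$ at $v'$. In the links, the initial end of each of these loops is $D_j$ and the terminal end is $U_j$. The faces are of two kinds.
\begin{enumerate}[(a)]
\item For each edge $\xi\zeta$ of $\Lambda$ that does not meet a port, there is a bigon $e_\xi e_\zeta^{-1}$.
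\item For each $j$ and each $q\in Q$, there is a square $e_\xi^{-1}g_je_\zeta(g_j')^{-1}$, where $\xi$ and $\zeta$ are the slots $q$ at $D_j$ and $U_j$ respectively.
\end{enumerate}
Each edge of $\Lambda$ occurs exactly once as a corner at $v$ and once at $v'$, as required.

Let $R$ assign to each face the sum of the weights of its corners. For $Y_0\in\Irred(X_0)$, every link is a piece, and each corner of a face $f$ has $\deg_f(Y_0)$ lifts. Hence
\begin{equation}\label{eq: Gauss Bonnet}
\Delta_R(Y_0)=\sum_{y\in V(Y_0)}\Phi(\Lk(y))\,.
\end{equation}

We also need a perturbation of $R$. Let $E$ be the number of edges of $\Lambda$, and let $\epsilon=\delta/(E+1)$. Choose a private hub of the root type, and increase the weight of its first stem by $\epsilon$. Let $R^+$ be the resulting weights on faces. This lowers the excess of each root tile by $\epsilon$, does not affect the other tiles, and lowers the excess of any piece by at most $\epsilon$.

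\begin{proposition}[Encoding automata]\label{prop: Encoding}
The complex $X_0$ and the weights $R$ and $R^+$ have the following properties.
\begin{enumerate}[(i)]
\item Every $Y_0\in\Irred(X_0)$ has $\Delta_R(Y_0)\geq0$. If equality holds, then there is a common tree with at most $\#V(Y_0)$ nodes.
\item If $\Delta_{R^+}(Y_0)<0$ for some $Y_0\in\Irred(X_0)$, then there is a common tree.
\item If there is a common tree, then some $Y_0\in\Irred(X_0)$ has $\Delta_R(Y_0)=0$ and $\Delta_{R^+}(Y_0)<0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a vertex of $Y_0$ \emph{good} if its link maps isomorphically onto a tile, and \emph{bad} otherwise. A \emph{root vertex} is a good vertex of root type. The oriented edges over the $g_j$ and $g_j'$ will be called \emph{arrows}.

A root vertex has no incoming arrow and one outgoing arrow. A good vertex of type $(f,j)$ has one incoming arrow, and one outgoing arrow for each argument of $f$. The sides of an arrow lie in squares, and so are labelled by states. At a good vertex, each arrow carries exactly one state of each automaton. These states are related by the transitions chosen in the tile, or are final if the vertex is a root vertex.

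Starting at a root vertex, follow arrows forwards for as long as they lead to good vertices. A good vertex has at most one incoming arrow, and the starting vertex has none. So the vertices reached form a finite tree, and different root vertices give disjoint trees. If no arrow leads from this tree to a bad vertex, then deleting the root vertex leaves a common tree: the states on the arrows show that every automaton accepts it.

The inequality in (i) follows from \eqref{eq: Gauss Bonnet} and Lemma \ref{lem: Tiles}. If equality holds then every vertex is good. The clock strictly decreases as we follow arrows backwards, so this process ends at a root vertex. That vertex provides the common tree.

For (ii), suppose that there is no common tree. Let $Y_0$ have $\beta$ bad vertices and $\gamma$ root vertices. From the tree of each root vertex, some arrow leads to a bad vertex, and these arrows are distinct. A piece has no more vertices than edges, so each vertex of $Y_0$ has valence at most $E$. Hence $\gamma\leq E\beta$, and
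\[
\Delta_{R^+}(Y_0)\geq\beta(\delta-\epsilon)-\gamma\epsilon\geq\beta\big(\delta-(E+1)\epsilon\big)=0\,.
\]

For (iii), take a common tree, with an accepting assignment of states for each automaton. Make its top node the first child of a new node of root type. Every node now determines a tile. Build $Y_0$ as follows. For each node take vertices $y$ over $v$ and $y'$ over $v'$. Join them by an edge over $e_\xi$ for each vertex $\xi$ of the tile that is not a port, and attach a bigon for each edge of the tile that does not meet a port. For each node and its $j$th child, add arrows over $g_j$ and $g_j'$, and attach the $n$ squares given by the states of the child. The links at $y$ and $y'$ are then copies of the tile. So $Y_0$ is visibly irreducible and $Y_0\to X_0$ is an immersion. We have $\Delta_R(Y_0)=0$ and $\Delta_{R^+}(Y_0)=-2\epsilon$.
\end{proof}

\begin{remark}\label{rem: Polynomial}
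The complex $X_0$ is connected and can be constructed in polynomial time. The weights $R$ and $R^+$ are positive, polynomially bounded, and have the polynomially bounded common denominator $4nk(E+1)$.
\end{remark}

\section{Complexity}\label{sec: Complexity}

\subsection{Upper bounds}

We recall the shape of the linear programme in \cite[\S\S4--5]{W2}. Its variables are indexed by \emph{vertex blocks}. A vertex block is specified by a subgraph of a link of $X$, a graph without isolated vertices mapping to that subgraph bijectively on edges, and two equivalence relations on the vertices of the second graph. The constraints are non-negativity and homogeneous \emph{gluing equations} with coefficients in $\{0,\pm1\}$. Area and total curvature are explicit linear functions on the resulting cone, and $\kappa$ is their ratio. Every non-zero integer point of the cone is realised by a complex $Y$.

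A vertex block is thus described by boundedly many subsets and partitions of sets of size $O(|X|)$. So the number of variables is $D=2^{O(|X|\log|X|)}$, and the blocks can be listed within the same bound. There are $O(D|X|)$ non-trivial gluing equations. Linear programmes can be solved in time polynomial in their size \cite{Khachiyan}, which proves the first sentence of Theorem \ref{thm: Complexity}.

The maximum of $\kappa$ is attained on an extreme ray of the cone. By Cramer's rule, this ray contains a non-zero integer vector with entries at most $D!$. A complex realising it has area at most $|X|\cdot D\cdot D!$, which proves the upper bound in Theorem \ref{thm: Size}.

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{thm: Complexity}]
The three problems lie in \EXP\ by the previous subsection. As \EXP\ is closed under complementation, it suffices to reduce the existence of a common tree to their negations. Given a list of automata, construct $X_0$, $R$ and $R^+$ as in \S\ref{sec: Automata}. By Remarks \ref{rem: Short words} and \ref{rem: Polynomial}, every complex below can be constructed in polynomial time.

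For (i), choose for each face the least positive integer $m_i$ such that
\[
s_i:=(1-\theta)(m_i+1)-2-R_i>1\,,
\]
and use Remark \ref{rem: Short words} to find $V_i$ with $\spi(V_i)=s_i$. By Propositions \ref{prop: Area} and \ref{prop: Encoding}, the resulting complex $X'$ has $\rho_+(X')\geq\theta$ if and only if there is a common tree.

For (ii) and (iii), write $R_i^+=p_i/m_i$ and apply the first construction with $V_i=N_{p_i}$. By Propositions \ref{prop: One relator} and \ref{prop: Encoding}, we obtain a one-relator complex $W$ and a rational number $q$ such that $\spi(W)\leq q$, with strict inequality if and only if there is a common tree.

Now repeat the construction used for (i), with $W$ in place of $X_0$ and with the weight $q$ on its face. The result $X'$ has two faces. By Proposition \ref{prop: Area}, $\rho_+(X')>\theta$ if and only if $\spi(W)<q$. Collapsing a maximal tree proves (ii).

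Finally, let $\theta<0$. Choose the least positive integer $m$ such that $s:=-\theta m-2-q>1$, and choose $V$ with $\spi(V)=s$. Apply the first construction to the disc $\langle a\mid a\rangle$, with $V_1=W*V$ and $m_1=m$. The disc admits no essential map from a visibly irreducible complex. So by Proposition \ref{prop: One relator} and \eqref{eq: Additive}, the resulting one-relator complex $X$ satisfies
\[
\rho_+(X)=-\frac{2+s+\spi(W)}m=\theta+\frac{q-\spi(W)}m\,.
\]
This exceeds $\theta$ if and only if there is a common tree. Collapsing a maximal tree proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Size}]
Only the lower bound remains. Start with an alphabet consisting of one binary symbol and one symbol of arity zero. Take just the automata $B_1,\ldots,B_N$ from the proof of Lemma \ref{lem: Clock}, with $N\geq13$, but allow the symbol of arity zero only the state $1$. Both assumptions of that lemma hold. The clock is $0$ at the top node of a common tree and $2^N-1$ at each leaf. So there is exactly one common tree, a complete binary tree with $2^{2^N}-1$ nodes.

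Let $X$ be the complex built from these automata in the proof of Theorem \ref{thm: Complexity}(i), with $\theta=0$. Its size is polynomial in $N$. By Propositions \ref{prop: Area} and \ref{prop: Encoding}, $\rho_+(X)=0$. Suppose that $\kappa(Y)=0$, and let $Y_0$ be given by Proposition \ref{prop: Area}. Then \eqref{eq: Threshold} gives $\Delta_R(Y_0)\leq0$, so $Y_0$ has at least $2^{2^N}-1$ vertices by Proposition \ref{prop: Encoding}(i). Each of these has a corner, and each face of $X_0$ has at most four corners. Therefore
\[
\Area(Y)\geq\Area(Y_0)\geq\tfrac14\big(2^{2^N}-1\big)\,,
\]
which is at least $2^{2^{|X|^\eta}}$ for a fixed $\eta>0$ and all large $N$.
\end{proof}

\end{document}
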